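\documentclass[12pt,a4paper]{amsart}
\usepackage{amscd,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\Ft}{\tilde{F}}
\newcommand{\EGt}{\tilde{E}G}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\let\le\leqslant
\let\ge\geqslant

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
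\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{The classification of $K$-local $G$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $G$ a finite group whose order is not
divisible by $p^{2}$. We classify the homotopy types of $G$-spectra which
are local with respect to $p$-local equivariant complex $K$-theory. The
invariants are two-term complexes, with an Adams operation, over
square-zero extensions of rings of the kind introduced by K\"ohler. We
determine exactly which complexes occur. For the group of order $p$ we
compute the extension and show that it does not split.
\end{abstract}

\maketitle

\section{Introduction}

The homotopy types of $K$-local spectra at an odd prime were classified by
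Bousfield~\cite{Bousfield85}, in terms of modules with Adams operations and
a $k$-invariant in an $\Ext^{2}$ group. We take up the same problem for
genuine $G$-spectra and equivariant $K$-theory $KU_{G}$, where $G$ is a
finite group. We solve it whenever $p^{2}$ does not divide the order
of~$G$. As far as we know, no classification was available for any group of
order divisible by~$p$.

Section~\ref{local} splits the local category into factors, each of which
involves only a Sylow subgroup and the trivial subgroup. In
Section~\ref{descent} we recover such a factor from $K$-theory modules with
a single Adams operation, together with a rational correction.
Section~\ref{discrete} expresses the resulting conditions on the Adams
operation as discreteness of a module over a ring~$R$. For this we use the
polynomials by which Clarke, Crossley and Whitehouse~\cite{CCW} describe
Bousfield's modules.

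For the group of order $p$, the ring $R$ is a form of the one in K\"ohler's
universal coefficient theorem for equivariant $KK$-theory
\cite{Kohler,Meyer}. In Section~\ref{kohler} we prove the version of his
theorem that we need, and extend it to our groups.

At this point Bousfield's method is no longer sufficient. In a situation
of homological dimension two, the realisations of a module form a torsor
under an $\Ext^{2}$ group; see Bentmann and Meyer~\cite{BM}. To pass from
this torsor to homotopy types, one must know how the automorphisms of the
module act on it. Bousfield obtains an invariant base point by splitting
the module into even and odd parts. Modules over K\"ohler's ring have no
such splitting.

Our way round this is in Section~\ref{extension}. The splitting still
exists rationally, and its failure to be integral defines a square-zero
extension $\Rt$ of~$R$. We show that $K$-theory modules with a rational
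splitting form a category of two-term complexes over~$\Rt$. The use of
$\Q/\Z$ to record secondary information goes back to Adams's
$e$-invariant~\cite{Adams}, and the extension is closely related to the
universal Toda bracket; see~\cite{Sagave}.

The main results, Theorems~\ref{main} and~\ref{mainG}, are in
Section~\ref{classification}. As in Bousfield's work, they classify objects
and decide which homomorphisms are realised. They do not give a model for
the whole homotopy category. An appendix gives the multiplication in $\Rt$
for the group of order~$p$. We do not write out a presentation for larger
groups.

For the trivial group, algebraic models of the homotopy category are due to
Franke~\cite{Franke}; see also~\cite{PP}. Patchkoria and
Roitzheim~\cite{PR} give equivariant models when $p\ge5$ does not divide
the order of~$G$. At primes dividing the order, previous work has concerned
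the localisation functor~\cite{Hill,Carrick} and the $KU_{G}$-local
sphere~\cite{BGS,CFGMS,Li}.

\medskip

In all that follows $p$ is odd, spectra are $p$-local, and
$\Lambda=\Z_{(p)}$. We fix a positive integer $q$ which is primitive modulo
$p^{2}$, and a primitive $p$th root of unity~$\zeta$. The order of $G$ is
not divisible by $p^{2}$, and $P$ is a Sylow $p$-subgroup. If $P$ is
trivial, every clause about the geometric fixed points $\Phi^{P}$ is to be
omitted. Categories of spectra and of module spectra are
$\infty$-categories.

\section{The Local Category}
\label{local}

We write $X^{e}$ for the underlying spectrum of a $G$-spectrum $X$, and
$WH$ for $N_{G}(H)/H$. As usual, $\EGt$ is the cofibre of
$EG_{+}\to S^{0}$. We shall use the following known facts.

\begin{enumerate}
\item[(a)] Localisation $L_{1}$ with respect to $KU$ is smashing, and
$L_{1}S/p$ is the fibre of $\psi^{q}-1$ on $KU/p$
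\cite[\S4]{Bousfield79}.

\item[(b)] The $G$-spectrum $KU_{G}$ is a commutative algebra, whose
underlying algebra is $KU$ with trivial action \cite{Joachim,Schwede}. The
ring $\pi_{*}\Phi^{H}KU_{G}$ is zero if $H$ is not cyclic. It is
$\Lambda\otimes\Z[1/n,\zeta_{n}][\beta^{\pm1}]$ if $H$ is cyclic of
order~$n$, where $\beta$ is the Bott class \cite[\S7.7]{tomDieck}.

\item[(c)] The category $\Sp^{G}$ is a product of categories
$e_{H}\Sp^{G}$, indexed by the conjugacy classes of $p$-perfect
subgroups~$H$. The factor $e_{H}\Sp^{G}$ consists of those $X$ with
$\Phi^{J}X=0$ unless $O^{p}(J)$ is conjugate to~$H$. The functor $\Phi^{H}$
is an equivalence from $e_{H}\Sp^{G}$ to $e_{1}\Sp^{WH}$; see \cite{Araki}
and \cite[Chapter~V]{LMS}.

\item[(d)] Geometric fixed points give a symmetric monoidal equivalence
from rational $G$-spectra to the product, over conjugacy classes of
subgroups $H$, of the categories of rational spectra with $WH$-action
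\cite{GM,Wimmer}.
\end{enumerate}

\begin{defn}
Let $\cT=\cT_{G}$ be the full subcategory of $e_{1}\Sp^{G}$ consisting of
those $X$ for which $X^{e}$ is $KU$-local and $\Phi^{P}X$ is rational. An
object of $\cT$ is \emph{free} if $\Phi^{P}X=0$.
\end{defn}

A map in $\cT$ is an equivalence if it is one on underlying spectra and
on~$\Phi^{P}$. In particular, an object $X$ of $\cT$ is zero if $X_{\Q}=0$
and $X^{e}/p=0$.

\begin{prop}\label{blocks}
The category of $KU_{G}$-local $G$-spectra is equivalent to a product
indexed by the conjugacy classes of cyclic subgroups $H$ of order prime
to~$p$. The factor at $H$ is $\cT_{WH}$ if $p$ divides $|C_{G}(H)|$.
Otherwise it is the category of free objects of~$\cT_{WH}$.
\end{prop}

\begin{proof}
A $G$-spectrum $Z$ is acyclic if and only if
$\Phi^{J}Z\wedge\Phi^{J}KU_{G}=0$ for every~$J$. By (b), all objects of
$e_{H}\Sp^{G}$ are acyclic unless $H$ is cyclic, in which case its order is
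prime to~$p$. For such an $H$, a subgroup containing $H$ with index $p$ is
cyclic exactly when $p$ divides $|C_{G}(H)|$.

Using (c), and renaming $WH$ as $G$, we have two localisations of
$e_{1}\Sp^{G}$ to identify. In the first, $Z$ is acyclic when
$L_{1}Z^{e}=0$. The local objects are then the cofree $G$-spectra with
$KU$-local underlying spectrum. Smashing with $EG_{+}$ identifies these
with the free objects of~$\cT$.

In the second, $Z$ is acyclic when $L_{1}Z^{e}=0$ and
$(\Phi^{P}Z)_{\Q}=0$. Given $X$, put $Y=F(EG_{+},L_{1}S\wedge X)$, which is
local. The Tate spectrum $(KU/p)^{tP}$ vanishes, so $(L_{1}S)^{tP}$ is
rational by~(a). Since $\Phi^{P}Y$ is a module over this ring,
$\EGt\wedge Y$ is rational. We may therefore form the pullback
$$
X'=Y\times_{\EGt\wedge Y}(\EGt\wedge X_{\Q}).
$$
Rational objects are local, so $X'$ is local. Its underlying spectrum is
$L_{1}X^{e}$, and $\Phi^{P}X'=(\Phi^{P}X)_{\Q}$. Hence $X\to X'$ is the
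localisation, and it is an equivalence exactly when $X$ lies in~$\cT$.
\end{proof}

\section{Adams Operations and Descent}
\label{descent}

Let $K=e_{1}KU_{G}$, and let $\cK$ be the category of $K$-modules. By (b),
every $K$-module lies in~$\cT$. A subscript $\Q$ on a category indicates
its rational objects.

Let $\cV$ be the ordinary category of pairs consisting of a graded
$\Q[G]$-module and a graded $\Q[WP]$-module. Regarding a graded module as a
complex with zero differential, we obtain from (d) a symmetric monoidal
functor $\iota:\cV\to\cT_{\Q}$. It identifies $\cV$ with the homotopy
category of~$\cT_{\Q}$. The homotopy of $K_{\Q}$ is the algebra
$$
k=\bigl(\Q[\beta^{\pm1}],\ \Q(\zeta)[\beta^{\pm1}]\bigr)
$$
in~$\cV$. It has an automorphism $\psi$ with $\psi(\beta)=q\beta$ and
$\psi(\zeta)=\zeta^{q}$.

\begin{lemma}\label{formal}
Let $k'$ be one of the two components of $k$, and $\Gamma$ the group acting
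on it. Let $Z$ be a rational commutative algebra with $\Gamma$-action and
no odd homotopy. Then homotopy classes of equivariant algebra maps
$\iota k'\to Z$ correspond bijectively to equivariant homomorphisms of
graded rings $k'\to\pi_{*}Z$.
\end{lemma}

\begin{proof}
The algebra $\Q(\zeta)$ is \'etale over $\Q$, and $\Q[\beta]$ is free on a
class of degree two. So the space of non-equivariant algebra maps has one
component for each ring homomorphism, and each is equivalent to a component
of $\Omega^{\infty+2}Z$. These components are simply connected, with
rational homotopy groups. As $\Gamma$ is finite, the homotopy fixed point
space of an invariant component is non-empty and connected.
\end{proof}

\begin{prop}\label{psi}
The commutative algebra $K$ has an automorphism $\psi$ which is $\psi^{q}$
on the underlying spectrum, and for which
$(K_{\Q},\psi)\simeq\iota(k,\psi)$.
\end{prop}

\begin{proof}
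Put $Y=F(EG_{+},K)$, so that $K$ is the pullback of the algebras
$$
Y\longrightarrow\EGt\wedge Y\longleftarrow\EGt\wedge K.
$$
By (b), the $E_{\infty}$ map $\psi^{q}:KU\to KU$ acts on the first two. The
last two are rational, and correspond under (d) to $KU^{tP}$ and
$\Phi^{P}K$. On homotopy groups the map between them is the inclusion of
$\Q(\zeta)[\beta^{\pm1}]$ in $\Q_{p}(\zeta)[\beta^{\pm1}]$, and $\psi^{q}$
restricts to~$\psi$.

Lemma~\ref{formal} shows that $K_{\Q}\simeq\iota k$. It also gives an
automorphism of $\EGt\wedge K$ compatible up to homotopy with that of
$\EGt\wedge Y$, and hence an automorphism of the pullback. The last
assertion follows from the lemma too.
\end{proof}

Let $\cM$ be the category of $k$-modules in~$\cV$. It is semisimple, so
$\iota:\cM\to\cK_{\Q}$ identifies $\cM$ with the homotopy category
of~$\cK_{\Q}$. By Proposition~\ref{psi}, the group $\Z$ acts compatibly on
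$\cK$, $\cK_{\Q}$ and $\cM$.

If $\Z$ acts on a category $\cC$, we write $\cC^{\psi}$ for the homotopy
fixed points. Thus an object of $\cK^{\psi}$ is a $K$-module $N$ with a
semilinear self-equivalence~$\psi$. We write $N^{h\psi}$ for the fibre of
$\psi-1$.

\begin{thm}\label{descentthm}
The functor
$$
\cT\longrightarrow\cK^{\psi}\times_{\cK_{\Q}^{\psi}}\cT_{\Q},
\qquad X\longmapsto(K\wedge X,X_{\Q}),
$$
is fully faithful. Its image consists of the pairs $(N,V)$ for which
$\psi^{p-1}-1$ is locally nilpotent on $\pi_{*}(N^{e}/p)$.
\end{thm}

\begin{proof}
There is a right adjoint, given by
$$
U(N,V)=N^{h\psi}\times_{(N_{\Q})^{h\psi}}V.
$$
We have $U(N,V)_{\Q}\simeq V$ and $U(N,V)/p\simeq(N/p)^{h\psi}$. The unit
is therefore a rational equivalence. By (a), it is also an equivalence
modulo $p$ on underlying spectra. So it is an equivalence, and the functor
is fully faithful.

The operator $\psi^{p-1}-1$ is zero on $KU_{*}(S/p)$. By induction on cells
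and passage to colimits, it is locally nilpotent on $KU_{*}(X^{e}/p)$ for
every~$X$.

Conversely, suppose that $(N,V)$ satisfies the condition. The cofibre of
the counit has the form $(C,0)$, where $C_{\Q}=0$ and $C^{h\psi}=0$. Thus
$\psi-1$ is bijective on the graded $\F_{p}$-vector space
$\pi_{*}(C^{e}/p)$, while $\psi^{p-1}-1$ is locally nilpotent there. If
this space were non-zero, it would contain an eigenvector $x$ of $\psi$
with eigenvalue in $\F_{p}^{\times}$. As $q$ generates $\F_{p}^{\times}$,
some $\beta^{i}x$ would be fixed by $\psi$, a contradiction. Hence $C=0$.
\end{proof}

\section{Discrete Modules}
\label{discrete}

Let $D$ be the cofibre of $P_{+}\to S^{0}$, and put
$$
A=G_{+}\wedge_{P}(P_{+}\vee S^{0}\vee D),\qquad
B=K\wedge(A\vee\Sigma A).
$$
Bott periodicity gives $\Sigma B\simeq B$. Square brackets will denote
homotopy classes of maps of $K$-modules. Let
$$
R=[B,B],\qquad FN=[B,N],
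$$
so that $FN$ is a right $R$-module. The ring $R\otimes\Q$ is semisimple,
being the endomorphism ring of an object of finite length in~$\cM$.

The automorphism $\psi\wedge1$ of $B$ gives an automorphism $\psi$ of~$R$.
For $N$ in $\cK^{\psi}$, the module $FN$ has an automorphism with
$\psi(mr)=\psi(m)\psi(r)$.

The summands $P_{+}$ and $S^{0}$ define two idempotents of $R$ which are
fixed by~$\psi$. We write $M^{e}$ and $M^{P}$ for the corresponding
summands of an $R$-module~$M$. When $M=F(K\wedge X)$ they are the
non-equivariant and the $P$-equivariant $K$-homology of $X$, in degrees $0$
and~$1$. The map $P_{+}\to S^{0}$ induces restriction $M^{P}\to M^{e}$.

Following~\cite{CCW}, put
$$
\Theta_{n}(T)=\prod_{i=1}^{n}\bigl(T-q^{(-1)^{i}\lfloor i/2\rfloor}\bigr).
$$

\begin{defn}
An $R$-module $M$ with a semilinear automorphism $\psi$ is \emph{discrete}
if
\begin{enumerate}
\item each element of $M^{e}$ is annihilated by some $\Theta_{n}(\psi)$,
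and
\item $M^{P}\otimes\Q$ is spanned by eigenvectors of $\psi^{p-1}$ whose
eigenvalues are integer powers of $q^{p-1}$.
\end{enumerate}
It is \emph{of free type} if also $M^{P}\otimes\Q\to M^{e}\otimes\Q$ is
injective.
\end{defn}

The first condition says that $M^{e}$ is discrete in the sense
of~\cite{CCW}. Since
\begin{equation}\label{ratsplit}
\pi_{*}^{P}N\otimes\Q\cong
(\pi_{*}N^{e}\otimes\Q)^{P}\oplus\pi_{*}\Phi^{P}N,
\end{equation}
an object $X$ of $\cT$ is free exactly when restriction is rationally
injective on $F(K\wedge X)$.

\begin{lemma}\label{rational}
The functor $k\otimes-:\cV\to\cM^{\psi}$ is fully faithful. Its image
consists of the pairs $(V_{1},V_{2})$ for which $\psi$ is diagonalisable on
$V_{1}$ with eigenvalues in $q^{\Z}$, and $\psi^{p-1}$ is diagonalisable on
$V_{2}$ with eigenvalues in $q^{(p-1)\Z}$.
\end{lemma}

\begin{proof}
The fixed points of $\psi$ on $k\otimes V$ are $V$, which gives full
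faithfulness. The conditions are plainly necessary.

If they hold, multiplication by $\beta$ permutes the eigenspaces. Thus
$V_{1}$ is extended from $\ker(\psi-1)$, and $V_{2}$ is extended from the
$\Q(\zeta)$-vector space $\ker(\psi^{p-1}-1)$. On the latter, $\psi$ defines
a semilinear action of $\operatorname{Gal}(\Q(\zeta)/\Q)$, and Galois
descent completes the proof.
\end{proof}

\begin{prop}\label{criterion}
Let $N$ be in $\cK^{\psi}$. Then $FN$ is discrete if and only if
$\psi^{p-1}-1$ is locally nilpotent on $\pi_{*}(N^{e}/p)$ and the homotopy
of $N_{\Q}$ lies in the image of~$\cV$.
\end{prop}

\begin{proof}
Put $M=FN$. By periodicity, both conditions on $N$ may be tested in degrees
$0$ and~$1$. The first says that $\psi^{p-1}-1$ is locally nilpotent on the
kernel and cokernel of $p:M^{e}\to M^{e}$. The second is described by
Lemma~\ref{rational} and~\eqref{ratsplit}.

The polynomial $\Theta_{n}$ has distinct roots in $q^{\Z}$, and modulo $p$
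it divides a power of $T^{p-1}-1$. So both conditions hold if $M$ is
discrete.

Conversely, suppose that they hold. We need only check (1). Given
$x\in M^{e}$, the rational condition provides $m$ such that
$y=\Theta_{m}(\psi)x$ is a torsion element. By induction on its order, $y$
is annihilated by a power of the ideal $(p,\psi^{p-1}-1)$ of
$\Lambda[\psi]$. A product of $2p-2$ consecutive factors of $\Theta_{n}$ is
divisible by $T^{p-1}-1$ modulo~$p$. Hence $(\Theta_{n}/\Theta_{m})(\psi)$
lies in any given power of that ideal once $n$ is large, and then
$\Theta_{n}(\psi)x=0$.
\end{proof}

\section{K\"ohler's Ring}
\label{kohler}

The aim of this section is the following result. Its analogue for
$C^{*}$-algebras with an action of a group of order $p$ is K\"ohler's
theorem \cite{Kohler,Meyer}.

\begin{thm}\label{UCT}
The ring $R$ is free of finite rank over $\Lambda$. For every $K$-module
$N$ there is a cofibre sequence $B^{1}\to B^{0}\to N$, with $B^{0}$ and
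$B^{1}$ sums of copies of $B$, such that
$$
0\to FB^{1}\to FB^{0}\to FN\to0
$$
is exact.
\end{thm}

We begin with the case where $G=P$ has order~$p$. Then $B$ is the sum of
the six modules
$$
C_{0}=K\wedge P_{+},\quad C_{1}=K,\quad C_{2}=K\wedge D,\quad
C_{j+3}=\Sigma C_{j}\quad(j=0,1,2).
$$
Using Bott periodicity, we read the indices modulo~$6$.

Let $\chi$ be a faithful character. The representation sphere $S^{\chi}$ is
obtained from $D$ by attaching a free $2$-cell, and the Thom isomorphism
gives $K\wedge S^{\chi}\simeq K$. So there are two exact triangles
\begin{equation}\label{triangles}
C_{0}\xrightarrow{\tau}C_{1}\xrightarrow{a}C_{2}\xrightarrow{b}\Sigma C_{0},
\qquad
C_{3}\xrightarrow{b'}C_{2}\xrightarrow{a'}C_{1}\to\Sigma C_{3}.
\end{equation}
Here $a'a$ is the Euler class and $bb'$ is the cellular boundary. We choose
the Thom class, the cell and a generator $g$ of $P$ so that
$$
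a'a=1-\chi,\qquad bb'=1-g.
$$
On underlying homology, the last map in~\eqref{triangles} takes the
fundamental class to the sum of the $2$-cells. We choose the sign of
$\beta$ so that this map is the transfer $\rho:C_{1}\to C_{0}$ under
$\Sigma C_{3}\simeq C_{0}$. With $\nu(T)=1+T+\dots+T^{p-1}$, we have
$$
\tau\rho=\nu(\chi),\qquad\rho\tau=\nu(g).
$$

Write $x_{j}:C_{j}\to C_{j+1}$ for $\tau,a,b$ and their suspensions, and
$y_{j}:C_{j+1}\to C_{j}$ for $\rho,a',b'$ and their suspensions. We call
these twelve maps \emph{arrows}. Two consecutive $x$'s, or two consecutive
$y$'s, begin an exact triangle, and so have zero composite.

\begin{lemma}\label{ring}
The group $[C_{i},C_{j}]$ is zero unless $j-i\equiv0,\pm1\pmod 6$. When
$j-i\equiv\pm1$, it is generated by the arrow over the endomorphism ring of
either end. It is isomorphic to $\Lambda$ for $\tau$ and $\rho$, and to
$\Lambda[\zeta]$ for $a,a',b,b'$. Moreover
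\begin{gather*}
[C_{0},C_{0}]=\Lambda[g]/(g^{p}-1),\qquad
[C_{1},C_{1}]=\Lambda[\chi]/(\chi^{p}-1),\\
[C_{2},C_{2}]=\Lambda[\chi,g]/\bigl((\chi-1)(g-1),\ \nu(\chi)+\nu(g)-p\bigr),
\end{gather*}
where in the last ring $\chi=1-aa'$ and $g=1-b'b$.
\end{lemma}

\begin{proof}
The graded groups of maps among $C_{0}$ and $C_{1}$ are even. In degree
zero they are the group ring, the representation ring, $\Lambda\tau$ and
$\Lambda\rho$.

Composition with $\tau$ maps $\Lambda\rho$ injectively onto
$\Lambda\nu(\chi)$ on one side, and onto $\Lambda\nu(g)$ on the other. It
maps each of the two rings onto $\Lambda\tau$ by the augmentation. The
first triangle now gives all graded maps between $C_{2}$ and $C_{0}$
or~$C_{1}$. The cokernels are generated by $a$ and~$b$. The kernels are
generated by $a'$ and $b'$, since $a'a$ and $bb'$ generate the augmentation
ideals.

The same triangle shows that $C_{2}$ has no odd endomorphisms, and that
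$$
0\to[C_{3},C_{2}]\xrightarrow{b^{*}}[C_{2},C_{2}]
\xrightarrow{a^{*}}[C_{1},C_{2}]\to0
$$
is exact. Thus $aa'$ and $b'b$ generate $[C_{2},C_{2}]$, and their product
in either order is zero. The element $z=\nu(\chi)+\nu(g)-p$ satisfies
$za=0$ and $zb'=0$. The first equation gives $z=fb$ with
$f\in[C_{3},C_{2}]$. The second gives $f(1-g)=0$, so $z=0$. Finally, in the
ring with the stated presentation, the ideal $(1-g)$ and the quotient by it
are both quotients of $\Lambda[\zeta]$. So there are no further relations.
\end{proof}

For an $R$-module $M$, let $M_{j}$ be the summand corresponding to~$C_{j}$.
The $x$'s and the $y$'s make the $M_{j}$ into two periodic complexes. We
call $M$ \emph{exact} if both are exact. By~\eqref{triangles}, every module
$FN$ is exact.

\begin{lemma}\label{projective}
An exact $R$-module which is free over $\Lambda$ is projective.
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal generated by the arrows. By Lemma~\ref{ring},
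$R/\fa\cong\F_{p}^{6}$ and $\fa$ is nilpotent modulo~$p$.

For any $M$, the $j$th summand of $M\fa$ is
$M_{j+1}x_{j}+M_{j-1}y_{j-1}$. An element in the intersection of these two
groups is annihilated by $y_{j}x_{j}+x_{j-1}y_{j-1}$, which is a rationally
invertible endomorphism of~$C_{j}$. So the sum is direct if $M$ is
torsion-free.

Now let $M$ be as in the statement, and choose an exact sequence
$0\to M'\to M''\to M\to0$ with $M''$ free. All three modules are exact and
torsion-free. A short exact sequence of exact complexes induces a short
exact sequence on boundaries. Hence $0\to M'\fa\to M''\fa\to M\fa\to0$ is
exact, and $\Tor_{1}^{R}(M,R/\fa)=0$. As $M$ is torsion-free, this group is
also $\Tor_{1}^{R/p}(M/p,R/\fa)$. It follows that $M/p$ is projective over
the finite ring~$R/p$.

Thus $\Ext^{1}_{R}(M,M'/p)=0$, and $\Ext^{1}_{R}(M,M')$ is $p$-divisible.
On the other hand, some multiple $p^{c}\varepsilon$ of a separability
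idempotent $\varepsilon$ of $R\otimes\Q$ lies in $R\otimes_{\Lambda}R$. It
factors the map $p^{c}:M\to M$ through the projective module
$M\otimes_{\Lambda}R$. So $p^{c}$ annihilates $\Ext^{1}_{R}(M,M')$. This
group is therefore zero, and the sequence splits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{UCT}]
It is enough to show that $R$ is free of finite rank and that $FN$ has
projective dimension at most one. Indeed, choose a sum $B^{0}$ of copies of
$B$ and a map $B^{0}\to N$ which is onto under~$F$. Its fibre $B^{1}$ then
has $FB^{1}$ projective. After adding enough copies of $B$ to $B^{0}$, we
may suppose that $FB^{1}$ is free. Since $F$ detects equivalences, $B^{1}$
is a sum of copies of~$B$.

For the trivial group the claims are clear. For $G=P$ of order $p$, they
follow from Lemmas~\ref{ring} and~\ref{projective}, because $FB^{1}$ is an
exact submodule of a free module.

In general, use subscripts to indicate the group. Then $B_{G}=\Ind B_{P}$
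and $F_{G}=F_{P}\Res$. For a $K$-module $Y$ over $P$, the double coset
formula expresses $\Res\Ind Y$ as a finite sum of copies of $P_{+}\wedge Y$
and of twists of $Y$ by automorphisms of~$P$. Such twists preserve $B_{P}$
up to equivalence. Also $F_{P}(P_{+}\wedge Y)$ is naturally a finite sum of
the groups $\pi_{0}Y^{e}$ and $\pi_{1}Y^{e}$, since $B_{P}^{e}$ is a finite
sum of suspensions of~$KU$.

It follows that $R_{G}$ is free of finite rank, and that $\Ind$ takes maps
which are onto under $F_{P}$ to maps which are onto under~$F_{G}$. Inducing
a resolution of $\Res N$, we see that $F_{G}\Ind\Res N$ has projective
dimension at most one.

Finally, consider the composite $N\to\Ind\Res N\to N$ of the transfer and
the projection. It is multiplication by $|G/P|$ on $N^{e}$, and by
$|(G/P)^{P}|$ on $\Phi^{P}N$. Both numbers are prime to $p$, so $N$ is a
retract of $\Ind\Res N$.
\end{proof}

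\section{A Square-Zero Extension}
\label{extension}

\begin{defn}
Let $\cK'=\cK\times_{\cK_{\Q}}\cM$. An object of $\cK'$ is a $K$-module
$N$, together with an object $V$ of $\cM$ and an equivalence
$N_{\Q}\simeq\iota V$. We write $\Map'$ for mapping spaces in~$\cK'$.
\end{defn}

Recall that $\cM$ is the homotopy category of $\cK_{\Q}$. So the projection
$\cK'\to\cK$ is surjective on objects up to equivalence and on homotopy
classes of maps, and it detects equivalences.

The category $\cK'$ is additive and has arbitrary sums. Its mapping spaces
are therefore connective spectra; see \cite[\S C.1.5]{Lurie}. Choose an
equivalence between $e_{1}(A\vee\Sigma A)_{\Q}$ and an object in the image
of $\iota:\cV\to\cT_{\Q}$. This makes $B$ an object of $(\cK')^{\psi}$. Put
$$
E=\Map'(B,B),\qquad\Rt=\pi_{0}E,\qquad YN=\Map'(B,N).
$$
Then $E$ is a connective ring spectrum with an automorphism $\psi$, and
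$YN$ is a right $E$-module. The functor $Y$ preserves sums.

The space $YN$ is the pullback of $\Map(B,N)\to\Map(B,N_{\Q})$ along a map
from the discrete set $FN\otimes\Q$. This gives a natural exact sequence
\begin{equation}\label{pi0}
0\to[\Sigma B,N]\otimes\Q/\Lambda\to\pi_{0}YN\to FN\to0.
\end{equation}
If $FN$ is torsion-free, it also gives
\begin{equation}\label{pi1}
\pi_{1}YN\cong[\Sigma^{2}B,N]\otimes\Q/\Lambda.
\end{equation}
In particular, $\Rt$ is an extension of $R$ by the bimodule
$$
I=[\Sigma B,B]\otimes\Q/\Lambda.
$$
As $I$ is a divisible torsion group, $I^{2}=0$.

\begin{defn}
A \emph{presentation} is a two-term complex $C=(C^{1}\to C^{0})$ of free
right $\Rt$-modules whose differential is injective modulo~$I$. Its
\emph{module} $M(C)$ is the cokernel of $C^{1}/C^{1}I\to C^{0}/C^{0}I$.
\end{defn}

\begin{lemma}\label{onto}
Let $C$ be a presentation, and let $T$ be a quotient, as an $R$-module, of
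an $R\otimes\Q$-module. Then $\Hom_{\Rt}(C^{0},T)\to\Hom_{\Rt}(C^{1},T)$ is
onto.
\end{lemma}

\begin{proof}
Since $C^{1}$ is free, we may suppose that $T$ is an $R\otimes\Q$-module.
The map $C^{1}\otimes\Q\to C^{0}\otimes\Q$ is an injection of modules over
the semisimple ring $R\otimes\Q$, and so it splits.
\end{proof}

\begin{thm}\label{model}
The functor $\Ft N=YN\otimes_{E}\Rt$ is an equivalence from the homotopy
category of $\cK'$ to the category of presentations and chain homotopy
classes of maps. It commutes with twisting by $\psi$, and there is a
natural isomorphism $M(\Ft N)\cong FN$.
\end{thm}

\begin{proof}
The tensor product is derived, so that $\Ft$ takes values at first in the
derived category of~$\Rt$. Presentations form a full subcategory of this.
Compatibility with $\psi$ follows from the naturality of the construction.

Let $N$ be in~$\cK'$. Lift the map $B^{0}\to N$ of Theorem~\ref{UCT}
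to~$\cK'$. Its component in $\cM$ is a split epimorphism. So it has a fibre
in $\cK'$, which is formed componentwise and is equivalent to~$B^{1}$. The
sequence
\begin{equation}\label{res}
B^{1}\to B^{0}\to N
\end{equation}
is both a fibre and a cofibre sequence in $\cK'$, since this is so in
$\cK$, $\cK_{\Q}$ and~$\cM$. By~\eqref{pi0}, the map
$\pi_{0}YB^{0}\to\pi_{0}YN$ is onto. Hence $Y$ takes \eqref{res} to a
cofibre sequence of $E$-modules. Thus $\Ft N$ is the presentation
$C=(\pi_{0}YB^{1}\to\pi_{0}YB^{0})$, and its module is~$FN$.

Conversely, the differential of any presentation is induced by a map
$B^{1}\to B^{0}$ in~$\cK'$. Its component in $\cM$ is injective, so it
extends to a sequence of the form~\eqref{res}. Hence $\Ft$ is essentially
surjective.

Now let $N'$ be a second object, and compare the long exact sequences for
$Y$ and $\Ft$ on a resolution of~$N'$. They show that $YN'\to\Ft N'$ is an
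isomorphism on $\pi_{0}$ and onto on~$\pi_{1}$. They also show that its
kernel $T$ on $\pi_{1}$ is a quotient of $\pi_{1}Y$ of a sum of copies
of~$B$. By~\eqref{pi1}, Lemma~\ref{onto} applies to~$T$.

For a graded $\Rt$-module $L_{*}$, write
$$
d_{i}(L):\Hom_{\Rt}(C^{0},L_{i})\to\Hom_{\Rt}(C^{1},L_{i})
$$
for the map induced by the differential of~$C$. From~\eqref{res} we obtain
a map of exact sequences
$$
\begin{CD}
\operatorname{coker}d_{1}(\pi_{*}YN')@>>>\pi_{0}\Map'(N,N')
@>>>\ker d_{0}(\pi_{*}YN')\\
@VVV @VVV @VVV\\
\operatorname{coker}d_{1}(\pi_{*}\Ft N')@>>>\Hom(\Ft N,\Ft N')
@>>>\ker d_{0}(\pi_{*}\Ft N'),
\end{CD}
$$
in which both rows are short exact. The right-hand map is an isomorphism.
The left-hand map is onto, and its kernel is a quotient of the cokernel of
$\Hom(C^{0},T)\to\Hom(C^{1},T)$, which is zero. So $\Ft$ is fully faithful.
\end{proof}

\section{The Classification}
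\label{classification}

\begin{defn}
An \emph{Adams complex} for $G$ is a presentation $C$, together with a
$\psi$-semilinear chain homotopy equivalence $\psi:C\to C$, such that
$M(C)$ is discrete. It is \emph{of free type} if $M(C)$ is. A
\emph{morphism} of Adams complexes is a chain homotopy class of maps which
commutes with $\psi$ up to chain homotopy.
\end{defn}

\begin{thm}\label{main}
There is a bijection $X\mapsto C(X)$ from homotopy types in $\cT_{G}$ to
isomorphism classes of Adams complexes for $G$, with
$M(C(X))\cong F(K\wedge X)$. Free objects correspond to complexes of free
type. A homomorphism $F(K\wedge X)\to F(K\wedge X')$ is induced by a map
$X\to X'$ if and only if it is induced by a morphism $C(X)\to C(X')$.
\end{thm}

\begin{proof}
Consider $\cT'=\cT\times_{\cT_{\Q}}\cV$. Just as for $\cK'$, the projection
$\cT'\to\cT$ is surjective on objects up to equivalence and on homotopy
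classes of maps, and it detects equivalences. So it is a bijection on
equivalence classes of objects.

By Theorem~\ref{descentthm} and Lemma~\ref{rational}, the two functors
$$
\cT'\longrightarrow\cK^{\psi}\times_{\cK_{\Q}^{\psi}}\cV
\longrightarrow\cK^{\psi}\times_{\cK_{\Q}^{\psi}}\cM^{\psi}
=(\cK')^{\psi}
$$
are fully faithful. By Proposition~\ref{criterion}, the image of their
composite consists of those $N$ for which $FN$ is discrete.

Since $B\Z$ is a circle, an object of $(\cK')^{\psi}$ is an object of
$\cK'$ with a semilinear self-equivalence, subject to no further condition.
A map in $\cK'$ between two such objects lifts to $(\cK')^{\psi}$ exactly
when it commutes with $\psi$ up to homotopy. Theorem~\ref{model} therefore
gives a functor from the homotopy category of $\cT'$ to Adams complexes
which is full, essentially surjective and detects isomorphisms. This proves
the first and last assertions. The remaining one follows
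from~\eqref{ratsplit}.
\end{proof}

Combining this with Proposition~\ref{blocks} gives the classification.

\begin{thm}\label{mainG}
Let $p$ be an odd prime and $G$ a finite group whose order is not divisible
by~$p^{2}$. The homotopy types of $G$-spectra which are local with respect
to $p$-local $KU_{G}$ correspond bijectively to families $(C_{H})$ of the
following kind.
\begin{enumerate}
\item The index $H$ runs through the conjugacy classes of cyclic subgroups
of order prime to~$p$.
\item Each $C_{H}$ is an isomorphism class of Adams complexes for~$WH$.
\item If $p$ does not divide $|C_{G}(H)|$, then $C_{H}$ is of free type.
\qed
\end{enumerate}
\end{thm}

We can also say how much of the homotopy type is determined by $K$-theory
and its Adams operation alone. A \emph{realisation} of a discrete module
$M$ is an object $X$ of $\cT$ with an isomorphism $F(K\wedge X)\cong M$
commuting with~$\psi$. If $Q=(Q^{1}\to Q^{0})$ is a free resolution of $M$,
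let $\cE(M)$ be the group of chain homotopy classes of maps
$Q\to Q\otimes_{R}I$. It is independent of $Q$ and carries an action
of~$\psi$.

\begin{cor}\label{count}
A discrete module $M$ has a realisation if and only if it has projective
dimension at most one over~$R$. In that case the equivalence classes of
realisations form a torsor under $\cE(M)/(\psi-1)\cE(M)$.
\end{cor}

\begin{proof}
The condition is necessary by Theorem~\ref{UCT}. If it holds, then $M$ has
a free resolution $Q$ of length one, and we may lift $Q$ to a
presentation~$C$.

Let $C'$ be any presentation, with reduction~$Q'$. We have an exact
sequence of $\Hom$ complexes
$$
0\to\Hom(Q,Q'\otimes_{R}I)\to\Hom(C,C')\to\Hom(Q,Q')\to0.
$$
The first has $H^{1}=0$ by Lemma~\ref{onto}, and the last has $H^{-1}=0$.
So every homomorphism $M\to M(C')$ lifts to a map $C\to C'$. The
endomorphisms of $C$ which lift zero form the ideal $\cE(M)$, whose square
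is zero.

It follows that every lift of an isomorphism is a chain homotopy
equivalence. Thus $C$ is determined by $M$, and $\psi$ lifts to~$C$. Its
lifts form a torsor under $\cE(M)$. By Theorem~\ref{main}, two lifts give
equivalent realisations exactly when they are conjugate under $1+\cE(M)$.
Such conjugations are the translations by elements of $(\psi-1)\cE(M)$.
\end{proof}

\begin{ex}
Let $G$ have order $p$, and let $X$ be the localisation of a representation
sphere. By the Thom isomorphism, $K\wedge X$ is a suspension of~$K$. So
$M=F(K\wedge X)$ is projective, and
$\cE(M)=[\Sigma K,K]\otimes\Q/\Lambda=0$. Hence $X$ is determined among
local $G$-spectra by the module $M$ and its Adams operation.
\end{ex}

\section{Appendix: The Group of Order $p$}

We make $\Rt$ explicit when $G$ has order $p$, using the notation of
Section~\ref{kohler}. Note first that $\cT_{G}$ is then the whole local
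category.

By Lemma~\ref{ring}, at most one of $[C_{i},C_{j}]$ and
$[\Sigma C_{i},C_{j}]$ is non-zero. So the summand of $\Rt$ consisting of
maps from $C_{i}$ to $C_{j}$ is
$$
\begin{cases}
[C_{i},C_{j}], &\text{if $j-i\equiv0,\pm1\pmod6$,}\\
[\Sigma C_{i},C_{j}]\otimes\Q/\Lambda, &\text{otherwise.}
\end{cases}
$$
In particular, the arrows lift uniquely to~$\Rt$. The only products not
determined by $R$ and the bimodule $I$ are those of maps
$C_{j}\to C_{j\pm1}\to C_{j\pm2}$. By Lemma~\ref{ring} again, these are
determined by the twelve products $x_{j+1}x_{j}$ and $y_{j-1}y_{j}$.

\begin{prop}\label{products}
Let $U\xrightarrow{u}V\xrightarrow{v}W\xrightarrow{\partial}\Sigma U$ be an
exact triangle in which $u$ and $v$ are consecutive $x$'s or
consecutive~$y$'s. There is a unique $h\in[\Sigma U,W]\otimes\Q$ with
$\partial h\partial=\partial$. For one of the two choices of sign in
\eqref{pi0}, the same for all triangles, the product $vu$ in $\Rt$ is the
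class of $h$ in $[\Sigma U,W]\otimes\Q/\Lambda$.
\end{prop}

\begin{proof}
Up to sign and periodicity, $\partial$ is an arrow. The group
$[\Sigma U,W]\otimes\Q$ is spanned over $\Q$ or $\Q(\zeta)$ by the opposite
arrow, and the relations of Section~\ref{kohler} show that $h$ exists and
is unique.

The composite $vu$ has two rational null-homotopies. One comes from the
cofibre sequence, and the other from the equation $vu=0$ in~$\cM$. By the
construction of~\eqref{pi0}, their difference $h':\Sigma U_{\Q}\to W_{\Q}$
represents the product in~$\Rt$.

Let $U_{0}$ be the kernel of $u$ in~$\cM$. On $\iota U_{0}$, the second
null-homotopy of $vu$ is obtained by applying $v$ to a null-homotopy
of~$u$. So the restriction of $h'$ to $\Sigma\iota U_{0}$ is the induced map
from the cofibre of $\iota U_{0}\to0$ to the cofibre of~$u$. Its composite
with $\partial$ is the inclusion of $\Sigma\iota U_{0}$. As this is the
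rational image of $\partial$, we have $\partial h'\partial=\partial$, and
so $h'=h$.
\end{proof}

The values of $h$ are as follows.
$$
\begin{array}{c|cccccc}
\partial&\tau&\rho&a&a'&b&b'\\ \hline
\rule{0pt}{4ex}
h&\dfrac{\rho}{p}&\dfrac{\tau}{p}&\dfrac{a'}{1-\chi}&\dfrac{a}{1-\chi}&
\dfrac{b'}{1-g}&\dfrac{b}{1-g}
\end{array}
$$
Here $\chi$ and $g$ act as primitive $p$th roots of unity, so each class
has order~$p$.

The Adams operation fixes $\tau$, $\rho$, $a$, $b$ and $b'$, because they
are induced by maps of $G$-spectra. It multiplies $\beta$ by~$q$. Since
$\psi(\chi)=\chi^{q}$ and $a'a=1-\chi$, we have
$$
\psi(a')=(1+\chi+\dots+\chi^{q-1})a'.
$$
This determines $\psi$ on each of the summands of $\Rt$ listed above.

\begin{cor}
If $G$ has order $p$, the map $\Rt\to R$ has no multiplicative section
which preserves the six idempotents.
\end{cor}

\begin{proof}
Such a section would take each arrow to its unique lift. But the product of
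two consecutive $x$'s is zero in $R$ and has order $p$ in~$\Rt$.
\end{proof}

\end{document}
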